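\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\ra}{\rightarrow}
\newcommand{\tup}[1]{\mathbf{#1}}
\renewcommand{\phi}{\varphi}

\title{Homomorphism Preservation on Sunflower-Closed Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Homomorphism preservation is known to hold on hereditary classes of
  finite structures that are quasi-wide and admit amalgamation over
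  bottlenecks.  We prove it, with no assumption of sparsity, for every
  hereditary class that is \emph{sunflower-closed}: if a structure in
  the class contains sufficiently many copies of a fixed structure,
  disjoint outside a common kernel, then one more copy may be added.
  Examples are the $d$-degenerate graphs and all classes given by
  finitely many forbidden substructures.  The condition is exact for
  minor-closed classes of graphs: the structures over such a class
  have homomorphism preservation in every signature if, and only if,
  the class is sunflower-closed.  We also show that every
  subgraph-closed quasi-wide class is contained in one that has
  homomorphism preservation, and that preservation fails on every
  proper minor-closed class of graphs of unbounded treewidth.
\end{abstract}

\section{Introduction}\label{sec:intro}

The homomorphism preservation theorem identifies the first-order
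formulas that are preserved under homomorphisms with the
existential-positive ones.  Its classical proof uses compactness and so
gives no information about classes of finite structures.  Nor does the
statement pass from a class to its subclasses, since on a smaller class
more formulas are preserved.  One therefore looks for combinatorial
conditions on a class that determine whether the theorem holds there.

Two lines of work supply sufficient conditions.  Rossman~\cite{Ros08}
proved the theorem for the class of all finite structures, by a
saturation argument that applies to classes closed under co-retracts.
He later showed that on all finite structures the quantifier rank need
not increase~\cite{Ros25}.  The other line uses locality, following
Ajtai and Gurevich~\cite{AG94}, and concerns sparse classes.  It was
begun by Atserias, Dawar and Kolaitis~\cite{ADK06} and continued by
Dawar~\cite{Daw10}, whose main theorem asserts homomorphism
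preservation for every \emph{quasi-wide} class closed under
substructures and disjoint unions.  Dawar and Eleftheriadis~\cite{DE24}
found that these closure conditions are too weak, and that preservation
fails even on the planar graphs.  They proved a corrected theorem, in
which the class must contain the amalgams of each large structure with
itself over a small set witnessing quasi-wideness.  Related results for
preservation under extensions are in~\cite{ADG08,Lop22}.

Many natural classes are covered by neither approach.  The $C_4$-free
graphs and the $2$-degenerate graphs are neither quasi-wide nor closed
under co-retracts.  The graphs with at most one cycle in each component
have treewidth two, but do not admit the required amalgams.  Moreover,
these results do not tell us which minor-closed classes have the
property.

In this paper we remove the assumption of quasi-wideness, and replace
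amalgamation of whole structures by a condition on pieces of bounded
size.  A class is \emph{sunflower-closed} if a piece that already
occurs many times over a common kernel can be made to occur once more.
In Section~\ref{sec:main} we show that homomorphism preservation holds
on every sunflower-closed class that is closed under induced
substructures.  We also give a form of the result that has both
Rossman's theorem and the corrected theorem on quasi-wide classes as
special cases.  The plan of the proof, a finite tower of extensions and
a game that gives up one level in each round, is taken
from~\cite{Ros08}.  The new difficulty is that an element which occurs
only a few times in its role, such as the common neighbour of two
vertices in a $C_4$-free graph, cannot be copied.  We have to find an
exact counterpart for it in the other structure.

Section~\ref{sec:classes} contains applications.  All classes given by
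finitely many forbidden substructures are sunflower-closed, as are
those given by a bound on degeneracy or on maximum average degree.  We
also show that the assertions of~\cite{Daw10} about quasi-wide classes
and classes of bounded expansion become true after enlarging the class.
That is, every subgraph-closed class of graphs of either kind is
contained in one of the same kind on which preservation holds.

In Section~\ref{sec:failure} we prove a converse.  If a class of graphs
is minor-closed, or more generally is defined by finitely many excluded
topological minors, then sunflower closure is \emph{necessary and
sufficient} for homomorphism preservation on the structures over it in
all signatures.  Finally, we extend the planar counterexample
of~\cite{DE24} to every proper class that contains the planar graphs
and is closed under topological minors, in the signature of graphs
alone.  In particular, the $K_t$-minor-free graphs have the property
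only for $t\leq 4$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Relational Structures}

Signatures are finite and relational, structures are finite, and
classes are closed under isomorphism.  We use the same letter for a
structure and its universe.  A \emph{tuple of $A$} is a tuple in one of
its relations, and a \emph{homomorphism} is a map taking each tuple to
a tuple of the same relation.  A \emph{substructure} is obtained by
deleting elements and tuples.  We write $A[X]$ for the substructure
\emph{induced} on $X$, and $A-X$ for $A[A\setminus X]$.  A class is
\emph{hereditary} if it is closed under induced substructures.  The
amalgam $A\oplus_S A$ consists of two copies of $A$ identified along
the set $S$.

In the \emph{Gaifman graph} $\GGG(A)$, two distinct elements are
adjacent if they occur in a common tuple.  For a class of graphs
$\HHH$, we write $\Str_\sigma(\HHH)$ for the class of
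$\sigma$-structures whose Gaifman graph is in $\HHH$.  Graphs are
simple and undirected.  When the class under discussion is a class of
graphs, all structures mentioned are understood to be graphs.  The
proofs are unaffected by this convention.

\subsection{Logic}

A formula is \emph{existential-positive} if it is built from atomic
formulas and the truth constants by $\wedge$, $\vee$ and $\exists$.  A
first-order formula $\phi(\tup{x})$ is \emph{preserved under
homomorphisms on $\CCC$} if $A\models\phi[\tup{a}]$ implies
$B\models\phi[h(\tup{a})]$ for all homomorphisms $h:A\ra B$ between
members of $\CCC$.  The class has the \emph{homomorphism preservation
property} if each such formula is equivalent on $\CCC$ to an
existential-positive one.

A model $(A,\tup{a})$ of $\phi$ is \emph{minimal} if no proper induced
substructure containing $\tup{a}$ satisfies $\phi[\tup{a}]$.  We use
the following standard fact (see~\cite{ADK06,DE24}).

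\begin{lemma}\label{lem:minimal}
  Let $\phi$ be preserved under homomorphisms on a hereditary class
  $\CCC$.  Then $\phi$ is equivalent on $\CCC$ to an
  existential-positive formula if, and only if, its minimal models in
  $\CCC$ have bounded size.
\end{lemma}

Indeed, given a bound, $\phi$ is equivalent to the finite disjunction
saying that some minimal model has a homomorphism to $(A,\tup{a})$.
Conversely, an existential-positive formula remains true in the
substructure induced by $\tup{a}$ and witnesses for its quantifiers.

\subsection{Graphs}

A set of vertices is \emph{$r$-scattered} if the $r$-neighbourhoods of
its members are pairwise disjoint.  A class of graphs is
\emph{quasi-wide} if for every $r$ there is an $s(r)$ such that, for
every $m$, each sufficiently large graph $G$ in the class has a set $S$
of at most $s(r)$ vertices for which $G-S$ contains an $r$-scattered
set of size $m$.  It is \emph{uniformly quasi-wide} if the scattered
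set can be found inside any sufficiently large prescribed set of
vertices.  A minor has \emph{depth $\ell$} if its branch sets have
radius at most $\ell$.  A graph is a \emph{topological minor} of $G$ if
some subdivision of it is a subgraph of $G$.  A class is \emph{proper}
if it omits some graph.

\begin{theorem}[\cite{NOdM10}]\label{thm:nd}
  For a class of graphs closed under subgraphs, the following are
  equivalent:
  \begin{enumerate}
  \item it is quasi-wide;
  \item it is uniformly quasi-wide;
  \item for each $\ell$, some clique is not a minor at depth $\ell$ of
    any member;
  \item for each $p$ there is a $t$ such that no member contains a
    subdivision of $K_t$ in which all edges are replaced by paths of
    length at most $p$.
  \end{enumerate}
\end{theorem}

In a graph with a linear order on its vertices, $v$ is \emph{weakly
$r$-reachable} from $u$ if $v$ is the least vertex on some path of
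length at most $r$ from $u$ to $v$.  Let $\mathcal{W}_f$ be the class
of graphs having an order in which, for all $r$ and $u$, at most $f(r)$
vertices are weakly $r$-reachable from $u$.  The following may serve
here as the definition of bounded expansion.

\begin{theorem}[\cite{Zhu09,HK21}]\label{thm:uniform}
  A class of graphs has bounded expansion if, and only if, it is
  contained in $\mathcal{W}_f$ for some function $f$.
\end{theorem}

That a single order serves for all $r$ is due to van den Heuvel and
Kierstead~\cite{HK21}.  They state it for strong reachability, which is
equivalent because, for a fixed order, the weak $r$-colouring number
lies between the strong one and its $r$th power.

We also need the branching argument familiar from the construction of
representative families of sets~\cite{Mon85}.

\begin{lemma}\label{lem:branch}
  Let $\ZZZ$ be a non-empty family of sets of size at most $n$, closed
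  under subsets, and let a set $J(Z)$ of size at most $d$ be given for
  each $Z\in\ZZZ$.  There is a subfamily $\ZZZ_0$ of size at most
  $(d+1)^n$ such that for each $Z\in\ZZZ$ some $Z_0\in\ZZZ_0$ satisfies
  $Z\cap J(Z_0)\subseteq Z_0\subseteq Z$.
\end{lemma}
\begin{proof}
  Let $\ZZZ_0$ be the least family that contains $\emptyset$ and, with
  each $Z_0$, contains all $Z_0\cup\{x\}\in\ZZZ$ with $x\in J(Z_0)$.
  It has at most $d^i$ members of size $i$.  Given $Z$, take a maximal
  $Z_0\in\ZZZ_0$ contained in $Z$.
\end{proof}

\subsection{Homomorphism Preservation Theorems}

The corrected form of the main theorem of~\cite{Daw10} reads as
follows.

\begin{theorem}[\cite{DE24}]\label{thm:DE}
  Let $\CCC$ be hereditary.  Suppose that for every $r$ there is a $k$
  such that, for every $m$, each sufficiently large $A\in\CCC$ has a
  set $S$ of at most $k$ elements for which $\GGG(A)-S$ contains an
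  $r$-scattered set of size $m$ and all the amalgams
  $A\oplus_S\cdots\oplus_S A$ are in $\CCC$.  Then $\CCC$ has the
  homomorphism preservation property.
\end{theorem}

We do not use this result.  It is a special case of
Theorem~\ref{thm:combined} below.

\section{Sunflower-Closed Classes of Structures}\label{sec:main}

A \emph{pattern} is a structure $Q$ with a proper subset $K$ of its
universe, called the \emph{kernel}.  Let $g:K\ra A$ be injective.  A
\emph{copy of $Q$ at $g$} is an injective homomorphism $e:Q\ra A$
extending $g$, and its \emph{petal} is $e(Q\setminus K)$.  A
\emph{sunflower of size $n$ at $g$} consists of $n$ copies with
pairwise disjoint petals.  The copies need not be induced, and $A$ may
have tuples joining different petals.  If there is a copy of $Q$ at
$g$, we write $A\oplus_g Q$ for the result of taking disjoint copies of
$A$ and $Q$ and identifying each $x\in K$ with $g(x)$.  We say that a
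new petal has been \emph{attached at $g(K)$}.  Note that $A$ is an
induced substructure of $A\oplus_g Q$, and that folding the new petal
onto an old one is a homomorphism to $A$ that fixes $A$.

\begin{definition}\label{def:closed}
  A class $\CCC$ is \emph{sunflower-closed} if for every pattern
  $(Q,K)$ there is an $n\geq 1$ such that $A\oplus_g Q\in\CCC$ whenever
  $A\in\CCC$ has a sunflower of $n$ copies of $Q$ at $g$.
\end{definition}

We write $\nu(w)$ for a value of $n$ that serves for all patterns with
at most $w$ elements.  No restriction is placed on the growth of $\nu$.
Classes closed under co-retracts satisfy the definition with $\nu=1$.

We shall show that any structure $A$ has an induced substructure $B$ of
bounded size such that $A$ and $B$ can be made to agree on formulas of
a given quantifier rank, just by adding petals to large sunflowers.

\subsection{Matches}

Let $X\subseteq A$.  An injection $f:X\ra B$ is \emph{$s$-extendible}
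from $A$ to $B$ if, for every $Z\subseteq A$ with $|Z|\leq s$, it
extends to an injective homomorphism $A[X\cup Z]\ra B$.  Such maps are
closed under restriction and composition.  We call $f$ an
\emph{$s$-match} if both $f$ and $f^{-1}$ are $s$-extendible.

A set $W\supseteq X$ is an \emph{$s$-witness for $X$} in $A$ if $\id_X$
is $s$-extendible from $A$ to $A[W]$.  In that case, for any injective
homomorphism $h:A[W]\ra B$, the restriction of $h$ to $X$ is
$s$-extendible from $A$ to $B[h(W)]$, and hence to $B$.  If $|X|\leq
k$, the structures $A[X\cup Z]$ with $|Z|\leq s$ fall into a bounded
number of isomorphism types over $X$.  Taking one of each type, we
obtain an $s$-witness of size at most $\omega(k,s)$, where $\omega$
depends only on the signature.  We choose $\omega(k,s)\geq k+s$.

A match need not extend to a given further element.  It does, however,
extend to a suitably chosen witness.

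\begin{lemma}\label{lem:partner}
  Let $k'=\omega(k,m)$.  Every $\omega(k',s)$-match $f$ from $A$ to $B$
  whose domain $X$ has size at most $k$ extends to an $s$-match whose
  domain is an $m$-witness for $X$ of size at most $k'$.
\end{lemma}
\begin{proof}
  Consider the $m$-witnesses for $X$ of size at most $k'$.  Put $U\leq
  U'$ if some bijection $U\ra U'$ fixing $X$ pointwise is
  $s$-extendible from $A$ to $A$.  Choose $U$ maximal in this finite
  preorder.

  Extending $f$ to an $s$-witness for $U$ and then restricting to $U$
  gives an $s$-extendible map $f_1:U\ra B$ that extends $f$.  In the
  same way we obtain an $s$-extendible map $f_2:f_1(U)\ra A$ that
  extends $f^{-1}$.  Now $f_2f_1$ is an injective homomorphism on
  $A[U]$ fixing $X$, so its image $U'$ is an $m$-witness for $X$, and
  $U\leq U'$.  By maximality there is an $s$-extendible bijection
  $f_3:U'\ra U$.  The permutation $\pi=f_3f_2f_1$ of $U$ is
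  $s$-extendible, and so is $\pi^{-1}$, being a positive power of
  $\pi$.  Hence $f_1^{-1}=\pi^{-1}f_3f_2$ is $s$-extendible.
\end{proof}

\subsection{Rich Patterns}

We need a notion of having many copies that survives, with the same
parameter, when pieces of several petals are combined.  Let $K\subseteq
Q$ and let $g:K\ra A$ be injective.  Say that $(Q,g)$ is
\emph{$n$-rich in $A$} if for all $T\subseteq Q$ and $Z\subseteq A$
with $|T|+|Z|\leq n$ there is an injective homomorphism $e:Q[T]\ra A$
that agrees with $g$ on $T\cap K$ and satisfies $e(T\setminus K)\cap
Z=\emptyset$.  If $n\geq j|Q|$, we can then choose a sunflower of size
$j$ at $g$ greedily.

\begin{lemma}\label{lem:rich}
  For all $w$ and $n$ there is a $\rho=\rho(w,n)\geq n$ with the
  following property.  If $|Q|\leq w$ and $(Q,g)$ is $n$-rich in $A$,
  there is a set $R\supseteq g(K)$ of at most $\rho$ elements such that
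  $(Q,hg)$ is $n$-rich in $B$ for every injective homomorphism
  $h:A[R]\ra B$.
\end{lemma}
\begin{proof}
  Fix $T\subseteq Q$ with $|T|\leq n$.  For each $Z\subseteq A$ of size
  at most $n-|T|$ choose a map $e_Z$ as in the definition, and put
  $J(Z)=e_Z(T\setminus K)$.  As $J(Z_0)$ is always disjoint from $Z_0$,
  Lemma~\ref{lem:branch} gives at most $(w+1)^n$ sets $J(Z_0)$ such
  that every such $Z$ is disjoint from one of them.  Let $R$ be the
  union of $g(K)$ and these sets, over all $T$.  Given $h$, $T$ and
  $Z\subseteq B$, choose $J(Z_0)$ disjoint from $h^{-1}(Z)$ and use the
  map $he_{Z_0}$.
\end{proof}

In particular, if $f$ is a $\rho$-match from $A$ to $B$ whose domain
contains $g(K)$, then $(Q,g)$ is $n$-rich in $A$ if, and only if,
$(Q,fg)$ is $n$-rich in $B$.

The next lemma divides a small set into a part that can be matched and
a part that can be copied.  The first part plays the role that
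algebraic closure has in the theory of universal graphs with forbidden
subgraphs~\cite{CSS99}.

\begin{lemma}\label{lem:kernel}
  For all positive $k,w,n$ there is an $s'\geq\rho=\rho(w,n)$ with the
  following property.  Let $f$ be an $s'$-match from $A$ to $B$ whose
  domain has size at most $k$.  Let $D$ be a structure with at most $w$
  elements, and let $D_0\subseteq D\cap A$ be such that $(D,\id_{D_0})$
  is $n$-rich in $A$.  Then $f$ extends to a $\rho$-match with a domain
  $U$ such that, for $K=D_0\cap U$ and $E=D_0\setminus U$,
  \begin{enumerate}
  \item $A\setminus E$ is an $n$-witness for $U$; and
  \item $(D,\id_K)$ is $n$-rich in $A$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $m=n\rho$.  Put $k_0=k$ and $k_{j+1}=\omega(k_j,m)$.  Put
  $r_{w+1}=\rho$ and $r_j=\omega(k_{j+1},r_{j+1})$, and take $s'=r_0$.
  Applying Lemma~\ref{lem:partner} $w+1$ times, we get sets
  $\dom(f)=U_0\subseteq\cdots\subseteq U_{w+1}$, each an $m$-witness
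  for its predecessor, and an extension of $f$ to a $\rho$-match on
  $U_{w+1}$.  For some $j\leq w$ we have $D_0\cap U_j=D_0\cap U_{j+1}$.
  Take $U=U_j$.  Then $U_{j+1}\subseteq A\setminus E$, so $A\setminus
  E$ is an $m$-witness for $U$.  This gives~(1).

  Let $R$ be the set given by Lemma~\ref{lem:rich} for $(D,\id_{D_0})$.
  We claim that for each $i\leq n+1$ there are injective homomorphisms
  $h_1,\ldots,h_i:A[R]\ra A$, fixing $K$, for which the sets
  $h_1(E),\ldots,h_i(E)$ are pairwise disjoint.  Suppose we have $i\leq
  n$ of them.  The union of their images has at most $m$ elements, so
  the substructure it induces has an injective homomorphism $\mu$ to
  $A-E$ that fixes $K$.  Then $\mu h_1,\ldots,\mu h_i,\id_R$ are $i+1$
  such maps.

  Now let $T\subseteq D$ and $Z\subseteq A$ with $|T|+|Z|\leq n$.  One
  of our $n+1$ maps, say $h$, has $h(E)\cap Z=\emptyset$.  By the
  choice of $R$, there is an injective homomorphism $e:D[T]\ra A$ that
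  agrees with $h$ on $T\cap D_0$ and takes $T\setminus D_0$ outside
  $Z$.  It fixes $T\cap K$ and takes all of $T\setminus K$ outside $Z$,
  which proves~(2).
\end{proof}

\subsection{The Extension}

Fix $k,s\geq 1$, put $w=\omega(k,s)$, and fix any $n\geq w$.  Choose
one pattern of each isomorphism type with at most $w$ elements.  We
form $\Delta A$ from $A$ by attaching $k+1$ numbered new petals for
each chosen pattern $(Q,K)$ and each $g:K\ra A$ such that $(Q,g)$ is
$n$-rich in $A$.  Any tuple of $\Delta A$ that meets a new petal is the
copy of a tuple of the corresponding $Q$, and so lies in the union of
that petal and $g(K)$.

\begin{lemma}\label{lem:back}
  For every $T\subseteq\Delta A$ with $|T|\leq n$ there is an injective
  homomorphism $(\Delta A)[T]\ra A$ fixing $T\cap A$.
\end{lemma}
\begin{proof}
  Suppose $T$ meets a new petal $P$, attached for $(Q,g)$.  Apply
  richness to the subset of $Q$ that corresponds to $T\cap(P\cup g(K))$
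  and to the set $Z=(T\cap A)\setminus g(K)$.  This gives an injective
  homomorphism on $(\Delta A)[T]$ that moves $T\cap P$ into $A$ and
  fixes the rest of $T$.  Its image has the same size as $T$ and meets
  fewer new petals, so we finish by induction.
\end{proof}

Let $f$ be a $\rho(w,n)$-match from $A$ to $B$ with domain $X$.  By
Lemma~\ref{lem:rich}, the new petals attached inside $X$ correspond
bijectively to those attached inside $f(X)$, the $i$th petal for
$(Q,g)$ corresponding to the $i$th petal for $(Q,fg)$.  Let $\Delta f$
be the resulting extension of $f$ to the elements of these petals.  We
have $(\Delta f)^{-1}=\Delta(f^{-1})$, and $f\subseteq f'$ implies
$\Delta f\subseteq\Delta f'$.

\begin{lemma}\label{lem:step}
  There is an $s'\geq\rho(w,n)$, depending only on $k,s,n$ and the
  signature, with the following property.  Let $f$ be an $s'$-match
  from $A$ to $B$ whose domain $X$ has size at most $kw$.  For every
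  $Y\subseteq\Delta A$ with $|Y|\leq k$ there is an $s$-match from
  $\Delta A$ to $\Delta B$, with domain $Y$, that agrees with $\Delta
  f$ wherever both are defined.
\end{lemma}
\begin{proof}
  Take $s'$ from Lemma~\ref{lem:kernel} for the parameters $kw,w,n$.
  Let $P$ be the union of those new petals that are attached inside $X$
  and meet $Y$.  There are at most $k$ of them.  Let $W$ be an
  $s$-witness for $Y$ in $\Delta A$ with $|W|\leq w$, and put
  $D=(\Delta A)[W\setminus P]$ and $D_0=D\cap A$.  Applying
  Lemma~\ref{lem:back} to the sets $T\cup Z$ shows that $(D,\id_{D_0})$
  is $n$-rich in $A$.  Let $f':U\ra B$, $K$ and $E$ be given by
  Lemma~\ref{lem:kernel}.

  Since $(D,\id_K)$ is $n$-rich in $A$, the pair $(D,f'|_K)$ is
  $n$-rich in $B$.  So $\Delta B$ has $k+1$ new petals that are copies
  of $D\setminus K$ attached along $f'|_K$.  Choose one, $P^*$, that is
  disjoint from $\Delta f(P)$.  (If $K=D$, put $P^*=\emptyset$.)  The
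  sets $U$, $P$ and $D\setminus K$ are pairwise disjoint and cover $W$.
  Define an injection $F$ on their union by using $f'$ on $U$, the map
  $\Delta f$ on $P$, and the copying map from $D\setminus K$ to $P^*$.
  Since $Y\cap\dom(\Delta f)\subseteq X\cup P$, the map $F|_Y$ agrees
  with $\Delta f$ as required.  We show that it is an $s$-match.

  A tuple of $(\Delta A)[W]$ either meets $P$, in which case it lies in
  $P\cup X$ and is preserved by $\Delta f$, or is a tuple of $D$, in
  which case it is preserved by the choice of $P^*$ and $f'$.  Thus $F$
  is an injective homomorphism on $(\Delta A)[W]$.  As $W$ is an
  $s$-witness, $F|_Y$ is $s$-extendible.

  For the inverse, let $Z\subseteq\Delta B$ have size at most $s$, and
  put
  $$V=F(Y)\cup Z,\qquad T=V\setminus(\Delta f(P)\cup P^*).$$
  Then $|T|\leq k+s\leq n$.  We move $T$ by three injective
  homomorphisms in turn: into $B$, fixing $T\cap B$, by
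  Lemma~\ref{lem:back}; then into $A$ by an extension of $(f')^{-1}$;
  and then into $A-E$, fixing $U$, by Lemma~\ref{lem:kernel}(1).  The
  composite $\theta:(\Delta B)[T]\ra A-E$ agrees with $F^{-1}$ on
  $T\cap f'(U)$.  Extend $\theta$ to $V$ by using $F^{-1}$ on
  $V\setminus T$.  The result extends the inverse of $F|_Y$.  It is
  injective, because $A\setminus E$, $P$ and $D\setminus K$ are
  pairwise disjoint.  It preserves the tuples inside $T$.  Any other
  tuple inside $V$ meets $\Delta f(P)$ or $P^*$.  Such a tuple is the
  image under $F$ of a tuple of $\Delta A$, and its entries in $T$ lie
  in $f'(U)$.  So $\theta$ agrees with $F^{-1}$ on it, and preserves
  it.
\end{proof}

\subsection{The Preservation Theorem}

We are now in a position to prove the main result.

\begin{theorem}\label{thm:main}
  Every hereditary sunflower-closed class $\CCC$ of finite structures
  has the homomorphism preservation property.
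\end{theorem}
\begin{proof}
  Let $\phi$ be preserved under homomorphisms on $\CCC$, with $\ell$
  free variables and quantifier rank at most $q$, where $q\geq1$.  Put
  $k_q=q+\ell$ and $s_q=1$.  For $j=q,\ldots,1$ in turn, put
  $$w_j=\omega(k_j,s_j),\qquad n_j=w_j\,\nu(w_j),\qquad k_{j-1}=k_jw_j,$$
  let $\Delta_j$ be the extension with parameters $k_j,s_j,n_j$, and
  let $s_{j-1}$ be the number that Lemma~\ref{lem:step} gives for it.

  Suppose $A\in\CCC$ and $A\models\phi[\tup{a}]$, and let $X$ be the
  set of entries of $\tup{a}$.  Let $B\in\CCC$ be the substructure
  induced on an $s_0$-witness for $X$ of size at most
  $\omega(\ell,s_0)$.  By Lemma~\ref{lem:minimal}, it is enough to show
  that $B\models\phi[\tup{a}]$.  Put $A_0=A$ and $A_j=\Delta_jA_{j-1}$,
  and define $B_j$ likewise.  Each petal added at stage $j$ is added to
  a sunflower of size $\nu(w_j)$.  So all these structures are in
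  $\CCC$, and there are homomorphisms $A\ra A_q$ and $B_q\ra B$ fixing
  $\tup{a}$.  It therefore suffices to show that Duplicator wins the
  $q$-round Ehrenfeucht--Fra\"{\i}ss\'e game on $(A_q,\tup{a})$ and
  $(B_q,\tup{a})$.

  Call a partial map $p$ from $A_q$ to $B_q$ \emph{$i$-good} if there
  are maps $f_i,\ldots,f_q=p$ such that each $f_j$ is an $s_j$-match
  from $A_j$ to $B_j$ with a domain of size at most $k_j$, and
  $f_j\subseteq\Delta_jf_{j-1}$ for $j>i$.  This condition is symmetric
  in the two structures and implies that $p$ is a partial isomorphism.
  The map $\id_X$ is an $s_0$-match from $A$ to $B$.  By
  Lemma~\ref{lem:step} with $Y=X$, it is an $s_j$-match from $A_j$ to
  $B_j$ for every $j$.  So the initial position is $0$-good.

  Suppose that the position $p$ after $i<q$ rounds is $i$-good and, by
  symmetry, that Spoiler chooses $a\in A_q$.  Define the \emph{support}
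  of a set $Y\subseteq A_j$ to be the union of $Y\cap A_{j-1}$ and the
  sets at which the petals of stage $j$ that meet $Y$ are attached.  It
  has at most $w_j|Y|$ elements, and $Y\subseteq\dom(\Delta_jf)$ just
  when the support of $Y$ is contained in $\dom(f)$.  Restricting the
  maps $f_{q-1},\ldots,f_i$ in turn, we may assume that $\dom(f_{j-1})$
  is the support of $\dom(f_j)$.  Let $Y_q=\dom(p)\cup\{a\}$ and let
  $Y_{j-1}$ be the support of $Y_j$.  Then $\dom(f_j)\subseteq Y_j$ and
  $|Y_j|\leq k_j$.

  Put $f'_i=f_i$.  For $j=i+1,\ldots,q$, Lemma~\ref{lem:step} gives an
  $s_j$-match $f'_j$ with domain $Y_j$ that agrees with
  $\Delta_jf'_{j-1}$ wherever both are defined.  Inductively,
  $f_j\subseteq\Delta_jf_{j-1}\subseteq\Delta_jf'_{j-1}$, and hence
  $f_j\subseteq f'_j$.  For $j>i+1$ the domain of $f'_{j-1}$ is the
  support of $Y_j$, so $f'_j\subseteq\Delta_jf'_{j-1}$.  Thus $f'_q$ is
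  an $(i+1)$-good extension of $p$, and Duplicator answers with
  $f'_q(a)$.
\end{proof}

A class may satisfy the hypothesis of Theorem~\ref{thm:DE} without
being sunflower-closed.  To cover such classes as well, we observe that
petals need only be added to structures on which the locality argument
fails.  Say that $A\in\CCC$ is \emph{$(k,r,m)$-separable in $\CCC$} if
it has a set $S$ of at most $k$ elements such that $\GGG(A)-S$ contains
an $r$-scattered set of size $m$ and $A\oplus_SA\in\CCC$.

\begin{theorem}\label{thm:combined}
  Let $\CCC$ be hereditary.  Suppose that for every $r$ there is a $k$
  such that, for every $m$, the members of $\CCC$ that are not
  $(k,r,m)$-separable in $\CCC$ all lie in one hereditary
  sunflower-closed subclass of $\CCC$.  Then $\CCC$ has the
  homomorphism preservation property.
\end{theorem}
\begin{proof}
  Let $\phi(x_1,\ldots,x_\ell)$ be preserved under homomorphisms on
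  $\CCC$.  We mark the values of its free variables by $\ell$ new unary
  relations.  Let $\chi(y)$ say that $y$ is unmarked and that $\phi$
  fails of the marked elements once $y$ is deleted.

  We use the plebeian companion of a structure with respect to a set
  $S$, from~\cite{AG94}.  It is obtained by deleting $S$ and recording
  the tuples that meet $S$ in new relations, and its Gaifman graph is
  the original one with $S$ deleted.  As observed in~\cite{Daw10},
  formulas translate to the companion with no increase in quantifier
  rank.  By Gaifman's theorem~\cite{Gai82}, the translation of
  $\chi(y)$ is a Boolean combination of sentences and of formulas that
  depend only on the $r$-neighbourhood of $y$, where $r\geq1$ depends
  only on the rank of $\chi$.  Take $k$ for this $r$.  Let $t$ bound
  the number of these local formulas when $|S|\leq k$, and put
  $m=2^t+\ell+1$.

  Suppose that a minimal model $(A,\tup{a})$ is $(k,r,m)$-separable by
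  a set $S$.  The scattered set then has two elements $u,v$ that
  satisfy the same local formulas in the companion and whose
  $r$-neighbourhoods there contain no marked element.  Form $M\in\CCC$
  by deleting the second copy of $u$ from $A\oplus_SA$, and mark
  $\tup{a}$ in the first copy.  Let $v'$ be the second copy of $v$.  No
  tuple of $A$ contains both $u$ and an element of the
  $r$-neighbourhood of $v$.  So the $r$-neighbourhoods of $u$ and $v'$
  in the companion of $M$ are isomorphic to those of $u$ and $v$ in the
  companion of $A$, and $u$ and $v'$ agree on $\chi$ in $M$.  However,
  $M-\{u\}$ has a homomorphism to $A-\{u\}$ fixing $\tup{a}$, so
  $\chi[u]$ holds, while $M-\{v'\}$ contains $A$, so $\chi[v']$ fails.

  Hence all minimal models lie in one hereditary sunflower-closed
  subclass of $\CCC$.  Their size is bounded, by Theorem~\ref{thm:main}
  and Lemma~\ref{lem:minimal} applied to that subclass.
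\end{proof}

Under the hypothesis of Theorem~\ref{thm:DE}, the structures that are
not separable have at most some number $N$ of elements.  The members of
$\CCC$ of size at most $N$ form a hereditary class with no sunflower of
size $N+1$, which is trivially sunflower-closed.  So
Theorem~\ref{thm:combined} contains Theorem~\ref{thm:DE}.

\section{Degeneracy, Bounded Expansion and Quasi-Wideness}\label{sec:classes}

We begin with two observations about a class of graphs $\HHH$ closed
under subgraphs.  First, if $\HHH$ is sunflower-closed then so is the
hereditary class $\Str_\sigma(\HHH)$, for every $\sigma$.  This is
because a sunflower of copies of $Q$ in $A$ is a sunflower of copies of
$\GGG(Q)$ in $\GGG(A)$, and $\GGG(A\oplus_gQ)=\GGG(A)\oplus_g\GGG(Q)$.

Secondly, it suffices to check Definition~\ref{def:closed} for
\emph{connected patterns}, by which we mean those where $Q-K$ is
connected, $K$ is independent, and every vertex of $K$ has a neighbour
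in $Q-K$.  Indeed, an arbitrary petal can be added one component at a
time, with the neighbours of the component as kernel.  In the proofs of
this section, graph patterns are connected, $K$ is identified with its
image in $G$, and $G'$ denotes $G$ with a new petal $P$ attached.

\begin{theorem}\label{thm:examples}
  The following classes are sunflower-closed, and so have the
  homomorphism preservation property:
  \begin{enumerate}
  \item any class defined by finitely many forbidden (not necessarily
    induced) substructures;
  \item the $d$-degenerate graphs;
  \item the graphs in which every subgraph $H$ has at most $d|V(H)|$
    edges, for any real $d\geq0$;
  \item the graphs of treewidth at most $d$.
  \end{enumerate}
  The same holds for finite intersections of these classes, and for
  $\Str_\sigma(\HHH)$ whenever $\HHH$ is such a class of graphs.
\end{theorem}
\begin{proof}
  (1) Let the forbidden structures have at most $h$ elements, and take
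  a sunflower of size $h+1$.  A forbidden structure in $A\oplus_gQ$
  misses some old petal.  Folding the new petal onto that one moves the
  forbidden structure injectively into $A$.

  (2) A subgraph of $G'$ with minimum degree greater than $d$ must meet
  $P$.  Copy its edges incident with $P$ to each of $d+1$ old petals.
  The copies form a subgraph of $G$ with minimum degree greater than
  $d$.

  (3) For $T\subseteq Q\setminus K$ let $e(T)$ be the number of edges
  of $Q[K\cup T]$.  A sunflower of size $n$ gives $n\,e(T)\leq
  d(n|T|+|K|)$.  If $n$ is large in terms of $Q$ and $d$, then
  $e(T)\leq d|T|$ for all $T$, and adding a petal preserves the bound.

  (4) With $d+2$ petals, any two vertices of $K$ are joined by $d+2$
  internally disjoint paths, and so share a bag in a tree decomposition
  of $G$ of width at most $d$.  By the Helly property of subtrees, some
  bag contains $K$.  Restricting the decomposition to a copy of $Q$
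  gives a decomposition of $Q$ with a bag containing $K$.  Join the two
  decompositions at these bags.
\end{proof}

Preservation in case~(4) is known~\cite{ADG08}.  Case~(1) includes the
$K_{t,t}$-free graphs and the graphs of girth at least $g$, which are
not quasi-wide for $t\geq2$ and any $g$.  Case~(3) with $d=1$ is the
minor-closed class of graphs with at most one cycle in each component.
It shows that we gain on Theorem~\ref{thm:DE} even for bounded
treewidth.  To see this, take a cycle of length $L>k$ with many leaves
attached to one vertex $v$.  A set $S$ of size at most $k$ whose
deletion leaves a $1$-scattered set of size $L+2$ must contain $v$.  It
cannot contain the whole cycle, so the amalgam over $S$ has two cycles
in one component.

By the examples of~\cite{DE24}, neither bounded expansion nor
quasi-wideness guarantees preservation for classes closed under
subgraphs and disjoint unions.  We show that preservation can always be
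restored without giving up either condition.

\begin{theorem}\label{thm:be}
  Every class of graphs of bounded expansion is contained in a
  sunflower-closed class of bounded expansion that is closed under
  subgraphs and disjoint unions.
\end{theorem}
\begin{proof}
  The class $\mathcal{W}_f$ is closed under subgraphs and disjoint
  unions.  By Theorem~\ref{thm:uniform} it is enough to show that it is
  sunflower-closed, and we may assume $K\neq\emptyset$.  Let $|Q|\leq
  w$, fix an order witnessing $G\in\mathcal{W}_f$, and let $z$ be the
  greatest vertex of $K$.  If a petal has a vertex below $z$, its least
  vertex is weakly $w$-reachable from $z$.  So among $f(w)+1$ petals
  there is one, $P_1$, entirely above $z$.  Order $G'$ by placing $P$
  last, in the order of $P_1$, and let $\pi$ fold $P$ onto $P_1$.

  Let a path in $G'$ witness that $v$ is weakly $r$-reachable from $u$.
  Either it avoids $P$, or it lies inside $P$, or it meets both $P$ and
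  $K$, in which case $v\leq z$.  In each case its image shows that
  $\pi(v)$ is weakly $r$-reachable from $\pi(u)$ in $G$.  Moreover, if
  $u\notin P$ then $v\notin P$, and if $u\in P$ then $v\notin P_1$.  So
  $\pi$ is injective on the vertices weakly $r$-reachable from $u$, and
  there are at most $f(r)$ of them.
\end{proof}

For quasi-wide classes we use projections, a tool from
kernelisation~\cite{DDF16}.  For $v\notin S$ and $\ell\geq1$, let
$\proj_\ell(v,S)$ be the set of vertices of $S$ that can be reached
from $v$ by a path of length at most $\ell$ with no other vertex in
$S$.

\begin{theorem}\label{thm:qw}
  Every quasi-wide class of graphs $\HHH$ that is closed under
  subgraphs is contained in a sunflower-closed quasi-wide class that is
  closed under subgraphs and disjoint unions.
\end{theorem}
\begin{proof}
  By Theorem~\ref{thm:nd}, $\HHH$ is uniformly quasi-wide, with a
  function $s$ that we take to be non-decreasing and to satisfy
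  $s(r)\geq r$.  Choose a non-decreasing function $c$ with $c(\ell)\geq
  s(2\ell)^\ell$ such that $K_{c(\ell)+1}$ is not a minor at depth
  $\ell$ of any graph in $\HHH$.  For $r\geq1$, say that a set $S$
  \emph{$r$-isolates $a$ from $b$} in $G$ if $|S|\leq s(r)$, neither
  $a$ nor $b$ is in $S$, and
  \begin{enumerate}
  \item[(i)] $a$ and $b$ are at distance greater than $r$ in $G-S$;
  \item[(ii)] $|\proj_\ell(v,S)|\leq c(\ell)$ whenever $1\leq\ell\leq
    r$ and $v$ is at distance at most $r-\ell$ from $a$ in $G-S$.
  \end{enumerate}

  There is a $t(r)>r$ such that any $t(r)$ vertices of a graph
  $G\in\HHH$ include two, one of which is $r$-isolated from the other
  by some set.  Indeed, for large $t(r)$ we find among them more than
  $r2^{s(r)}c(r)$ vertices that are $r$-scattered in some $G-S$ with
  $|S|\leq s(r)$.  If~(ii) failed for all of these, then $c(\ell)+1$ of
  the failures would have the same $\ell$ and the same projection.  The
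  $(\ell-1)$-neighbourhoods in $G-S$ of the corresponding vertices $v$
  are disjoint.  Adding a different vertex of the projection to each of
  them would give $K_{c(\ell)+1}$ as a minor at depth $\ell$.

  Let $\HHH_r$ be the class of all graphs in which any $t(r)$ vertices
  include such a pair, and let $\HHH'=\bigcap_r\HHH_r\supseteq\HHH$.
  Each $\HHH_r$ is closed under subgraphs.  It is closed under disjoint
  unions, since $\emptyset$ isolates vertices in different components
  from one another.  In a subdivision of $K_t$ with paths of length at
  most $p$, any two branch vertices are joined by $t-1$ internally
  disjoint paths of length at most $2p$.  For large $t$, therefore,
  this graph is not in $\HHH_{2p}$.  So $\HHH'$ is quasi-wide by
  Theorem~\ref{thm:nd}.

  Next, each $\HHH_r$ is defined by finitely many forbidden subgraphs.
  Let a set $X$ of $t(r)$ vertices witness $G\notin\HHH_r$, and let
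  $a,b\in X$ be distinct.  For each $S\subseteq V(G)\setminus\{a,b\}$
  of size at most $s(r)$, the failure of~(i) or~(ii) is shown by
  boundedly many paths of length at most $r$.  Let $J(S)$ be their set
  of vertices.  The same paths show failure for any $S'$ with $S'\cap
  J(S)\subseteq S\subseteq S'$.  By Lemma~\ref{lem:branch}, boundedly
  many of the sets $J(S)$ suffice for all $S'$.  Their union over all
  pairs $a,b$, together with $X$, induces a subgraph of bounded size
  that is not in $\HHH_r$.

  It remains to show that $\HHH'$ is sunflower-closed.  Let $|Q|\leq w$
  and let $G\in\HHH'$ have a sunflower of size $n$.  By
  Theorem~\ref{thm:examples}(1), if $n$ is large enough then
  $G'\in\HHH_r$ for all $r<w$.  Assume also that $n>c(w)$ and that
  $n\geq t(2\ell)$ for $1\leq\ell<w$.  We show that $G'\in\HHH_r$ for
  every $r\geq w$.  Let $X$ be a set of $t(r)$ vertices of $G'$.

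  Suppose first that there is an $a\in X\cap P$.  As $t(r)>w$, there is
  a $b\in X\setminus(P\cup K)$.  We claim that $K$ $r$-isolates $a$
  from $b$.  Only~(ii) needs proof.  If $|\proj_\ell(v,K)|>c(\ell)$ for
  some $v\in P$, then $\ell<w$.  There is also a tree of depth at most
  $\ell$, rooted at $v$, with its inner vertices in $P$ and its leaves
  in $K$, that has more than $s(2\ell)^\ell$ leaves.  Some $u\in P$ has
  more than $s(2\ell)$ children in this tree.  So any two of the $n$
  copies of $u$ in $G$ are joined by more than $s(2\ell)$ internally
  disjoint paths of length at most $2\ell$.  This contradicts
  $G\in\HHH_{2\ell}$.

  Suppose now that $X\cap P=\emptyset$, and let $S$ $r$-isolate $a$
  from $b$ in $G$, where $a,b\in X$.  Consider an $x\in K\setminus S$
  at distance $d<r$ from $a$ in $G-S$.  If a path of length at most
  $r-d$ starts at $x$, continues inside an old petal and meets $S$,
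  then that petal contains an element of $\proj_\ell(x,S)$, where
  $\ell=\min(w,r-d)$.  As $n>c(w)$, there is an old petal $P_x$ with no
  such path.

  Take any walk in $G'$ of length at most $r$ that starts at $a$ and
  avoids $S$, except possibly at its last vertex.  Working from its
  start, replace each maximal segment inside $P$, entered from $x$ say,
  by the copy of that segment in $P_x$.  This gives a walk in $G$ of
  the same length, in which no replaced vertex lands in $S$, and the
  replacement commutes with taking initial segments.  Thus~(i) holds in
  $G'$.  For~(ii), fix a walk of length at most $r-\ell$ from $a$ to
  $v$ in $G'-S$, and let $v'$ be the end of its replacement.
  Continuing the fixed walk to each vertex of $\proj_\ell(v,S)$ shows
  that this projection in $G'$ is contained in $\proj_\ell(v',S)$ in
  $G$, which has at most $c(\ell)$ elements.
\end{proof}

By Theorem~\ref{thm:main}, the classes provided by
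Theorems~\ref{thm:be} and~\ref{thm:qw} have the homomorphism
preservation property, and so do the structures over them in any
signature.

\section{Failure of Preservation}\label{sec:failure}

Throughout this section, $\HHH$ is a class of graphs closed under
topological minors.  The idea is that a petal cannot be added to a
large sunflower only if all the existing petals are already in use by a
few long paths.  Those paths then cannot branch, and their existence
can be expressed by a condition on degrees.  Conditions on degrees are
put to a similar use in the counterexamples of~\cite{ADG08,DE24}.

Fix a graph pattern $(Q,K)$.  A \emph{frame} is a graph $F$ with
$V(F)\cap V(Q)=K$, together with distinct pairs
$\{s_1,t_1\},\ldots,\{s_p,t_p\}$ of its vertices, called \emph{links}.
A \emph{configuration over $F$} consists of
\begin{itemize}
\item a graph $G\in\HHH$ having $F$ as a subgraph;
\item paths $R_j$ in $G$ from $s_j$ to $t_j$, for $1\leq j\leq p$,
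  whose interiors are disjoint from each other and from $F$; and
\item a sunflower of copies of $Q$ at $\id_K$ in $G$ whose petals are
  disjoint from $F$.
\end{itemize}
The \emph{trace} of a petal is the set of those $x\in Q\setminus K$
whose copy in that petal lies on one of the paths.  Given a non-empty
$U\subseteq Q\setminus K$, call a configuration \emph{full} if every
petal has trace $U$ and every interior vertex of a path lies in a
petal.  We call $(Q,K,F,U)$ an \emph{obstruction} for $\HHH$ if
\begin{enumerate}
\item[(a)] there are full configurations with arbitrarily many petals;
  and
\item[(b)] in no configuration is the trace of a petal a proper subset
  of $U$.
\end{enumerate}

\begin{lemma}\label{lem:obstruction}
  If $\HHH$ is defined by finitely many excluded topological minors and
  is not sunflower-closed, then it has an obstruction.
\end{lemma}
\begin{proof}
  There is a connected pattern $(Q,K)$ such that, for each $n$, some
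  $G_n\in\HHH$ has a sunflower of size $n$ at $\id_K$, and adding a
  petal creates a subdivision $\Sigma$ of an excluded graph $O$.  Let
  $F_0$ be the edgeless graph on $K$ and the branch vertices of
  $\Sigma$ in $G_n$.  The edges of $\Sigma$ in $G_n$ form at most
  $|E(O)|+|K|$ paths with ends in $F_0$ and interiors outside it.
  Their pairs of ends are distinct, since $O$ is simple, and we take
  these as links.  Up to isomorphism over $K$, the same frame $F_0$
  arises for infinitely many $n$.  Discarding the petals that meet
  $F_0$, we obtain configurations over $F_0$ with arbitrarily many
  petals.  No configuration over $F_0$ has a petal with empty trace,
  for that petal and the paths would yield a subdivision of $O$.

  Choose $U$ minimal such that configurations over $F_0$ can have
  arbitrarily many petals of trace $U$.  Then $U\neq\emptyset$.  Call a
  petal \emph{deficient} if its trace is a proper subset of $U$.  By
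  minimality, the number of deficient petals in a configuration is
  bounded.  Let $c\geq0$ be the largest number such that there are
  configurations with $c$ deficient petals and arbitrarily many petals
  of trace $U$.  Choose $N$ such that no configuration has $c+1$
  deficient petals and $N$ petals of trace $U$.

  Take a configuration with $c$ deficient petals and $N+n$ petals of
  trace $U$.  Enlarge $F_0$ by the $c$ deficient copies of $Q$ and $N$
  of the others.  Cut the paths at the added vertices, and take the
  pairs of ends of the pieces as the new links.  The resulting frame
  has bounded size, so one frame $F$ arises for infinitely many $n$.

  For~(a), delete everything outside $F$, the paths and the remaining
  $n$ copies of $Q$.  Then suppress the interior vertices of the paths
  that are in no petal, discarding parallel edges.  The graph stays in
  $\HHH$ and the configuration becomes full.  For~(b), concatenating
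  the paths of any configuration over $F$ gives a configuration over
  $F_0$, in which the $c+N$ petals inside $F$ have their original
  traces.  A further deficient petal would contradict the choice of
  $N$.
\end{proof}

Given an obstruction, let $\tau$ be the signature with a binary symbol
$E$ and with unary symbols, called \emph{colours}, $C_x$ for $x\in
V(F)\cup V(Q)$ and $L_j$ for $1\leq j\leq p$.  The graph of a full
configuration has a \emph{natural colouring}.  Each $x\in V(F)$ has
colour $C_x$, the copy of $x\in Q\setminus K$ in each petal has colour
$C_x$, and the interior vertices of $R_j$ have the additional colour
$L_j$.  All other vertices are uncoloured.

\begin{lemma}\label{lem:sentence}
  For each obstruction there is a sentence $\phi$, preserved under
  homomorphisms on $\Str_\tau(\HHH)$, with the following property.  If
  $M$ is the natural colouring of a full configuration with $n$ petals,
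  then $M\models\phi$, and every substructure of $M$ that satisfies
  $\phi$ has at least $n$ elements.
\end{lemma}
\begin{proof}
  A \emph{clash} in a $\tau$-structure $B$ is an element with a loop,
  or with two colours $C_x$, or with two colours $L_j$.  A
  \emph{placement} is a homomorphism $f:F\ra\GGG(B)$ such that $f(x)$
  has colour $C_x$ for all $x$.  A \emph{coloured copy at $f$} is a
  homomorphism $e:Q\ra\GGG(B)$ that agrees with $f$ on $K$ and
  satisfies the same condition on colours.  Let $I_j(f)$ be the set of
  elements of colour $L_j$ that have the form $e(x)$, for some $x\in U$
  and some coloured copy $e$ at $f$.  Let $X_j(f)$ be the subgraph of
  $\GGG(B)$ induced on $I_j(f)\cup\{f(s_j),f(t_j)\}$.  Consider the
  following property of $B$:
  \begin{quote}
    $(*)$\quad there is a clash, or there is a placement $f$ such that,
    for every $j$, the vertices $f(s_j)$ and $f(t_j)$ are connected in
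    $X_j(f)$.
  \end{quote}
  This is preserved under homomorphisms.  Indeed, clashes are
  preserved, and a homomorphism $h$ into a structure with no clash maps
  each $X_j(f)$ homomorphically into $X_j(hf)$.

  Let $\phi$ say that there is a clash, or that there is a placement
  $f$ such that, in each $X_j(f)$, the vertices $f(s_j)$ and $f(t_j)$
  have degree one and all others have degree two.  This is first-order,
  as $F$ and $Q$ are fixed.  It implies~$(*)$, because each component
  of a finite graph has an even number of vertices of odd degree.

  Conversely, let $B\in\Str_\tau(\HHH)$ have no clash and satisfy~$(*)$
  by a placement $f$.  Then $f$ and all coloured copies are injective,
  and their petals avoid $f(F)$.  Also, the sets $I_j(f)$ are disjoint
  from each other and from $f(F)$.  Choose a shortest path $R_j$ from
  $f(s_j)$ to $f(t_j)$ in each $X_j(f)$.  These paths and any one
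  coloured copy form a configuration.  The colours ensure that its
  trace is contained in $U$, so by~(b) the trace is $U$.  Thus every
  element of $I_j(f)$ lies on one of the paths, necessarily $R_j$.  A
  shortest path has no chords, so $X_j(f)=R_j$ and $B\models\phi$.
  Hence $\phi$ defines~$(*)$ on $\Str_\tau(\HHH)$, and is preserved
  under homomorphisms there.

  The structure $M$ satisfies~$(*)$, and so satisfies $\phi$.  If a
  substructure of $M$ satisfies $\phi$, its placement is the identity
  on $F$.  Its paths, together with the $n$ petals of $M$, form a
  configuration in which all traces are contained in $U$.  By~(b), the
  paths meet all $n$ petals.
\end{proof}

\begin{theorem}\label{thm:exact}
  Let $\HHH$ be a class of graphs that is minor-closed or, more
  generally, is defined by finitely many excluded topological minors.
  The following are equivalent:
  \begin{enumerate}
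  \item $\HHH$ is sunflower-closed;
  \item $\Str_\sigma(\HHH)$ has the homomorphism preservation property
    for every signature $\sigma$;
  \item for every $k$, the class of expansions of graphs in $\HHH$ by
    $k$ unary relations has the homomorphism preservation property.
  \end{enumerate}
\end{theorem}
\begin{proof}
  A minor-closed class has finitely many excluded minors~\cite{RS04},
  and excluding one minor amounts to excluding finitely many
  topological minors.  Theorem~\ref{thm:main} shows that~(1)
  implies~(2) and~(3).  If~(1) fails, Lemmas~\ref{lem:obstruction}
  and~\ref{lem:sentence} give a sentence that is preserved under
  homomorphisms on $\Str_\tau(\HHH)$ and has arbitrarily large minimal
  models that are coloured graphs.  By Lemma~\ref{lem:minimal},
  both~(2) and~(3) fail.
\end{proof}

For classes that contain all planar graphs, we can do without both the
colours and the finiteness assumption.

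\begin{theorem}\label{thm:planar}
  No proper class of graphs $\HHH$ that is closed under topological
  minors and contains all planar graphs has the homomorphism
  preservation property.
\end{theorem}
\begin{proof}
  We first find an obstruction.  Draw a graph that is not in $\HHH$ in
  the plane, with $c$ crossings, each a transversal crossing of two
  edges.  Surround the crossings by small disjoint discs and subdivide
  the edges where they meet the boundaries.  Crossing $i$ is now
  between edges $a_ib_i$ and $s_it_i$ inside its disc.  Subdivide once
  more every edge outside the discs.  To \emph{uncross} crossing $i$ is
  to replace its two edges by a path from $s_i$ to $t_i$ with some
  positive number of interior vertices, each joined to both $a_i$ and
  $b_i$.  This can be drawn in the disc without crossings.  To
  \emph{glue on} a graph is to add a disjoint copy of it and identify
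  one of its vertices with an existing vertex.

  Let $\KKK_i$ consist of the graphs obtained by uncrossing crossings
  $i+1,\ldots,c$ and then repeatedly gluing on planar graphs.  The
  members of $\KKK_0$ are planar, while no member of $\KKK_c$ is in
  $\HHH$.  So there is an $i$ with $\KKK_{i-1}\subseteq\HHH$ and a
  graph $G_0\in\KKK_i\setminus\HHH$.  By subdividing their edges, we
  may assume that the graphs glued on in $G_0$ are bipartite.  Let $F$
  be $G_0$ without the edges $a_ib_i$ and $s_it_i$, with the single
  link $\{s_i,t_i\}$.  Let $Q$ be a path $a_i\,x\,b_i$, with
  $K=\{a_i,b_i\}$ and $U=\{x\}$.  A configuration with an empty trace
  would contain a subdivision of $G_0$, so~(b) holds.  Uncrossing
  crossing $i$ of $G_0$ with $n$ interior vertices gives a full
  configuration $M_n\in\KKK_{i-1}$ with $n$ petals, so~(a) holds.

  The graph $M_n$ is $3$-colourable.  Indeed, the part in each disc is
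  $3$-colourable, and the original vertices may be coloured
  arbitrarily.  The remaining subdivision vertices then have two
  coloured neighbours each, and the glued graphs are bipartite.

  We now encode colours by Haj\'os sums of two odd wheels.  For odd
  numbers $5\leq\alpha<\beta$, take a path on $\alpha$ vertices and a
  path on $\beta$ vertices that share one end $z$, and join their other
  ends by an edge.  Add a vertex adjacent to the whole of the first
  path and a vertex, the \emph{root}, adjacent to the whole of the
  second.  This graph is planar, and its numbers of vertices and edges
  depend only on $\alpha+\beta$.  The root is its only vertex of
  maximum degree, which is $\beta$.  It is not $3$-colourable, since
  both ends of each path would have the colour of $z$.  Its vertices of
  degree three induce a path, and each of the other three vertices has
  a neighbour on this path.  So deleting any vertex leaves a
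  $2$-degenerate, and hence $3$-colourable, graph.  Choose such a graph
  $\Gamma_C$ for each colour $C$ of $\tau$, with a common value of
  $\alpha+\beta$ and distinct values of $\beta$.  Let $\gamma_C(y)$ be
  the existential-positive formula saying that some homomorphism from
  $\Gamma_C$ takes the root to $y$.

  Form $M_n^*\in\KKK_{i-1}$ by gluing a copy of $\Gamma_C$, at its
  root, to each vertex of $M_n$ that has colour $C$ in the natural
  colouring, for every $C$.  This is again a full configuration.  The
  image of a homomorphism $\Gamma_C\ra M_n^*$ is not $3$-colourable, so
  it contains every vertex of some glued copy of some $\Gamma_{C'}$.
  Counting vertices and edges, we see that the homomorphism is an
  isomorphism onto that copy.  Hence $C=C'$ and the root goes to the
  root.  Thus the formulas $\gamma_C$ define exactly the natural
  colouring of $M_n^*$.

  Let $\phi^*$ be obtained from the sentence of
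  Lemma~\ref{lem:sentence} by replacing each colour $C$ with
  $\gamma_C$.  Homomorphisms preserve the formulas $\gamma_C$, so
  $\phi^*$ is preserved under homomorphisms on $\HHH$.  It holds in
  $M_n^*$.  Any subgraph of $M_n^*$, coloured by evaluating the
  $\gamma_C$ in it, is a substructure of the natural colouring.  So if
  it satisfies $\phi^*$, it has at least $n$ vertices.  The minimal
  models of $\phi^*$ are therefore of unbounded size.
\end{proof}

\begin{corollary}
  A proper minor-closed class of graphs with the homomorphism
  preservation property has bounded treewidth.  For $t\geq2$, the class
  of $K_t$-minor-free graphs has the property if, and only if,
  $t\leq4$.
\end{corollary}
\begin{proof}
  A minor-closed class of unbounded treewidth contains all planar
  graphs~\cite{RS86}, as does the class of $K_t$-minor-free graphs for
  $t\geq5$.  So Theorem~\ref{thm:planar} applies.  For $2\leq t\leq4$,
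  the $K_t$-minor-free graphs are those of treewidth at most $t-2$, and
  Theorem~\ref{thm:examples} applies.
\end{proof}

\section{Conclusions}\label{sec:conclusion}

The saturation method needs much less than closure under co-retracts.
It is enough to be able to repeat what a structure already contains
many times.  In this form the method applies to sparse and dense
classes alike, and for the structures over a minor-closed class of
graphs it accounts for every case in which preservation holds in all
signatures.

Our converse does not cover arbitrary hereditary classes.  For
minor-closed classes of bounded treewidth it uses unary relations, and
we do not know a characterisation for these classes in the signature of
graphs alone.  Finally, the bound on minimal models in
Theorem~\ref{thm:main} is computable from the formula, the signature
and $\nu$, but it is very large.  It would be interesting to know
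whether it can be made elementary in the quantifier rank for the
$C_4$-free graphs of bounded degree-independent description, such as
those of a fixed degeneracy, or for other natural sunflower-closed
classes of unbounded degree.

\begin{thebibliography}{99}

\bibitem{AG94} M.~Ajtai and Y.~Gurevich.  Datalog vs first-order logic.
  \emph{J. Comput. Syst. Sci.}, 49:562--588, 1994.

\bibitem{ADG08} A.~Atserias, A.~Dawar and M.~Grohe.  Preservation under
  extensions on well-behaved finite structures.  \emph{SIAM J.
  Comput.}, 38:1364--1381, 2008.

\bibitem{ADK06} A.~Atserias, A.~Dawar and Ph.~G. Kolaitis.  On
  preservation under homomorphisms and unions of conjunctive queries.
  \emph{J. ACM}, 53:208--237, 2006.

\bibitem{CSS99} G.~Cherlin, S.~Shelah and N.~Shi.  Universal graphs
  with forbidden subgraphs and algebraic closure.  \emph{Adv. Appl.
  Math.}, 22:454--491, 1999.

\bibitem{Daw10} A.~Dawar.  Homomorphism preservation on quasi-wide
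  classes.  \emph{J. Comput. Syst. Sci.}, 76:324--332, 2010.
  arXiv:0811.4497.

\bibitem{DE24} A.~Dawar and I.~Eleftheriadis.  Preservation theorems on
  sparse classes revisited.  In \emph{MFCS 2024}, LIPIcs 306,
  article~47.  arXiv:2405.10887.

\bibitem{DDF16} P.~G. Drange et al.  Kernelization and sparseness: the
  case of dominating set.  In \emph{STACS 2016}.

\bibitem{Gai82} H.~Gaifman.  On local and non-local properties.  In
  \emph{Proceedings of the Herbrand Symposium}, pages 105--135.
  North-Holland, 1982.

\bibitem{HK21} J.~van den Heuvel and H.~A. Kierstead.  Uniform
  orderings for generalized coloring numbers.  \emph{European J.
  Combin.}, 91, 2021.  arXiv:1907.12149.

\bibitem{Lop22} A.~Lopez.  When locality meets preservation.  In
  \emph{LICS 2022}.  arXiv:2204.02108.

\bibitem{Mon85} B.~Monien.  How to find long paths efficiently.
  \emph{Ann. Discrete Math.}, 25:239--254, 1985.

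\bibitem{NOdM10} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez.  First
  order properties on nowhere dense structures.  \emph{J. Symbolic
  Logic}, 75:868--887, 2010.

\bibitem{RS86} N.~Robertson and P.~D. Seymour.  Graph minors V.
  Excluding a planar graph.  \emph{J. Combin. Theory Ser. B},
  41:92--114, 1986.

\bibitem{RS04} N.~Robertson and P.~D. Seymour.  Graph minors XX.
  Wagner's conjecture.  \emph{J. Combin. Theory Ser. B}, 92:325--357,
  2004.

\bibitem{Ros08} B.~Rossman.  Homomorphism preservation theorems.
  \emph{J. ACM}, 55(3), 2008.

\bibitem{Ros25} B.~Rossman.  Equi-rank homomorphism preservation
  theorem on finite structures.  In \emph{CSL 2025}, LIPIcs 326,
  article~6.

\bibitem{Zhu09} X.~Zhu.  Colouring graphs with bounded generalized
  colouring number.  \emph{Discrete Math.}, 309:5562--5568, 2009.

\end{thebibliography}

\end{document}
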